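\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\AS}{\mathit{AS}}
\newcommand{\NZ}{\mathit{NZ}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\last}{\mathit{last}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\Now}{\mathit{Now}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Clash}{\mathit{Clash}}
\newcommand{\Alive}{\mathit{Alive}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Cl}{\mathit{Cl}}

\title{Solving Stochastic Games with Nested Qualitative Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

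\begin{abstract}
A qualitative specification states that an event happens almost surely (AS) or with nonzero probability (NZ). Nesting such statements gives the logic qualitative PCTL. Synthesis for this logic has been known to be decidable on Markov decision processes since 2008. For two-player stochastic games, where the problem was introduced in 2006, decidability has to our knowledge remained open.

We show that the two-player problem is undecidable. This holds for turn-based games and one fixed formula that nests reachability and safety two levels deep. We then recover decidability in two ways, both valid for concurrent games. First, deciding whether a finite-memory controller wins against all adversaries, including those with infinite memory, is 2EXPTIME-complete for qualitative PCTL and is in 3EXPTIME for qualitative PCTL$^*$. Second, for nested reachability and safety formulas that avoid NZ safety, finite memory always suffices, and the unrestricted problem is 2EXPTIME-complete. As an application, rational verification and rational synthesis with qualitative PCTL$^*$ goals are decidable over finite-memory profiles with arbitrary deviations.
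\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
queries & strategies of player 1 & complexity\\\hline
one fixed nested query of depth two & arbitrary & undecidable\\\hline\hline
nested queries, qualitative PCTL & finite memory & 2EXPTIME-complete\\\hline
qualitative PCTL$^*$ & finite memory & in 3EXPTIME\\\hline
nested queries without $\NZ\square$ & arbitrary & 2EXPTIME-complete\\\hline
\end{tabular}
\caption{Main results. Player 2 is unrestricted throughout. The lower bounds hold for turn-based games and the upper bounds for concurrent games.}
\label{tab:main}
\end{table}

In a two-player stochastic game, a controller must meet a specification against every behavior of an adversary, in the presence of chance. The specification is often qualitative. Graf, Lin and Majumdar~\cite{GLM} study Boolean combinations of the four assertions
\[
\AS\lozenge T,\qquad \NZ\lozenge T,\qquad \AS\square T,\qquad \NZ\square T,
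\]
which say that a set $T$ of states is reached, or never left, almost surely or with nonzero probability. Such combinations arise in assume-guarantee reasoning and in rational verification~\cite{GHLNW}. They show that several fragments are PSPACE-complete and that the general case is NEXPTIME-hard. They also single out $\NZ\square$ as the operator for which they cannot bound the memory of winning strategies.

These assertions are evaluated only at the start of the game. Many requirements must hold again later: every pending request is served almost surely, or a reset remains possible at every moment. To express them one nests the four operators, which gives the core of qualitative PCTL. Games with PCTL objectives were introduced by Br\'azdil, Bro\v{z}ek, Forejt and Ku\v{c}era~\cite{BBFK}. With quantitative thresholds they are undecidable even for one player~\cite{BBFK}. The qualitative one-player problem is EXPTIME-complete~\cite{BFK}. We address the remaining case: two players, a qualitative formula, and history-dependent strategies.

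\paragraph{Contributions.}
Table~\ref{tab:main} lists our results. The problem is undecidable as soon as one level of nesting is added to the queries of~\cite{GLM} (Theorem~\ref{th:undec}). The game is turn-based, both players observe the whole history, and the formula is fixed.

Synthesis of \emph{finite-memory} controllers is nevertheless decidable for all of qualitative PCTL$^*$, with no bound on the memory given in advance (Theorem~\ref{th:finite}). The difficulty is that the adversary may need infinite memory, so his strategies cannot be treated as regular trees. We show that he can meet his infinitely many nonzero obligations one at a time, each by an arbitrarily small change of the probability measure. This turns his existence into a fixpoint property of the controller. The same characterization decides first-order reasoning about finite-memory strategies of several players (Corollary~\ref{cor:multi}).

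Finally, the operator singled out in~\cite{GLM} is necessary for undecidability. If $\NZ\square$ does not occur, finite memory suffices at every nesting depth, and solving the game is 2EXPTIME-complete (Theorem~\ref{th:dec}).

\smallskip\noindent\textbf{Related Work.}
For one player, finite memory was known to suffice without $\NZ\square$~\cite{BBFK}, and synthesis is decidable for qualitative $\omega$-regular branching-time formulas~\cite{BFK}. Song, Feng and Zhang~\cite{SFZ} decide a co-safe fragment of PCTL. The qualitative fragment of Stochastic Game Logic was shown decidable for memoryless strategies~\cite{SGL}. Without probabilities, CTL and CTL$^*$ games against an adversarial environment are decidable~\cite{KMTV}. That work already uses the fact that a branching-time formula can compare choices made on different branches.

Closest to Theorem~\ref{th:undec} is the undecidability of emptiness for universal co-B\"uchi tree automata with qualitative semantics, due to Berthon et al.~\cite{Berthon} (see also~\cite{BKS}). From it we take the idea of letting the adversary permute the outcomes of a coin. In that model the input tree cannot react to the adversary, whereas our controller sees every move, and we have no co-B\"uchi condition. Lemma~\ref{lem:pfa} is a variant of constructions of Bertoni~\cite{Bertoni} and of Gimbert and Oualhadj~\cite{GO}. The closed sets of Section~\ref{sec:finite} are related to the acceptance witnesses for nonzero automata~\cite{BGK,FG}. Those are used to decide emptiness. We need a condition that can be complemented and then tested against all controllers.

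\paragraph{Organization.}
Section~\ref{sec:prelim} defines games and queries. Section~\ref{sec:undec} proves undecidability. Section~\ref{sec:finite} treats finite-memory strategies, and Section~\ref{sec:dec} treats queries without $\NZ\square$.

\section{Preliminaries}
\label{sec:prelim}

\begin{definition}[Stochastic games]
A \emph{game} is a tuple $\mathcal G=\langle S,s_0,A_1,A_2,\delta\rangle$ with a finite set $S$ of states, an initial state $s_0$, finite action sets $A_1,A_2$, and a rational transition function $\delta:S\times A_1\times A_2\to\Delta(S)$. It is \emph{turn-based} if each state is either a chance state or a state in which a single player selects the successor. A \emph{terminal} state is one that is never left.
\end{definition}

\begin{definition}[Strategies]
A \emph{history} is a finite sequence $h$ of states starting with $s_0$. Its last state is $\last(h)$. A \emph{strategy} of player $i$ maps histories to $\Delta(A_i)$. It is \emph{pure} if it never randomizes. It has \emph{finite memory} if its value at $h$ is determined by the state that some deterministic finite automaton reaches on $h$.
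\end{definition}

Thus a finite-memory strategy may randomize its actions but not its memory updates. Strategies $\sigma$ and $\tau$ of players 1 and 2 induce a Markov chain on histories. A \emph{play from $h$} is an infinite path $h=h_0,h_1,\dots$ of this chain, and $\Prob_h$ is the measure on such plays. A history is \emph{reachable} if it has positive probability from $s_0$.

\begin{definition}[Nested queries]
\emph{Nested queries} are given by
\[
\phi::=T\mid\phi\wedge\phi\mid\phi\vee\phi\mid\AS\lozenge\phi\mid\NZ\lozenge\phi\mid\AS\square\phi\mid\NZ\square\phi\qquad(T\subseteq S).
\]
Given $\sigma$ and $\tau$, the query $T$ holds at $h$ if $\last(h)\in T$. A play satisfies $\lozenge\phi$ if $\phi$ holds at some $h_j$, and $\square\phi$ if $\phi$ holds at every $h_j$. The prefixes $\AS$ and $\NZ$ require $\Prob_h=1$ and $\Prob_h>0$, respectively. The \emph{depth} of a query is the nesting depth of $\AS$ and $\NZ$.
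\end{definition}

The queries of~\cite{GLM} have depth one. Write $\overline T=S\setminus T$. Nested queries are closed under negation, since $\neg T=\overline T$, $\neg\AS\lozenge\phi=\NZ\square\neg\phi$ and $\neg\NZ\lozenge\phi=\AS\square\neg\phi$. We write $\sigma,\tau\models\phi$ if $\phi$ holds at $s_0$. A strategy $\sigma$ \emph{wins} $\phi$ if $\sigma,\tau\models\phi$ for every $\tau$. A strategy $\tau$ with $\sigma,\tau\not\models\phi$ \emph{spoils} $\sigma$.

Our upper bounds hold for a larger language.

\begin{definition}[Regular queries]
\emph{Regular queries} are built from sets $T$ by Boolean operations and the operator $\NZ(p)$. Here $p$ is a state of a nondeterministic B\"uchi automaton whose transitions $(q,\theta,q')$ are labelled by previously built queries $\theta$, called \emph{guards}. A play $h_0,h_1,\dots$ belongs to $L(p)$ if the automaton has an accepting run from $p$ whose $j$-th guard holds at $h_j$ for all $j$. The query $\NZ(p)$ holds at $h$ if $\Prob_h(L(p))>0$. The size of a query counts its distinct subqueries, states and transitions.
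\end{definition}

For $\NZ\square\theta$ we use one accepting state $p$ with the transition $(p,\theta,p)$. For $\NZ\lozenge\theta$ we use a non-accepting state $p$, an accepting state $\top$, and transitions $(p,S,p)$, $(p,\theta,\top)$, $(\top,S,\top)$. The $\AS$ operators are negations of these. Qualitative PCTL, which adds next and until, also translates with linear growth. Qualitative PCTL$^*$, which allows LTL path formulas, translates with exponential growth~\cite{VW}.

We use L\'evy's zero-one law and the following standard facts. A labelled tree is \emph{regular} if a deterministic finite automaton computes the label of each node from its address. A parity condition asks that the least priority seen infinitely often be even.

\begin{proposition}[Standard tools]\label{prop:tools}\leavevmode
\begin{enumerate}
\item \cite{Piterman,Thomas} A B\"uchi automaton with $n$ states has an equivalent deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities. A Boolean combination of two such languages has one with $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ priorities.
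\item \cite{Rabin,Thomas} Monadic second-order logic (MSO) on the full $k$-ary tree is decidable. Every satisfiable formula is satisfied by a regular labelling.
\item \cite{EJ,Vardi} A system of nested fixpoint equations over labelled trees translates into an alternating parity tree automaton of polynomial size, and so does its negation. Emptiness of such automata is decidable in exponential time. A nonempty one accepts a regular tree of exponential size, computable in the same time.
\item \cite{dA} In a finite Markov decision process (MDP), under any strategy, the state-action pairs seen infinitely often almost surely form an \emph{end component}: a strongly connected set of pairs whose actions never leave its states.
\end{enumerate}
\end{proposition}

\section{Undecidable Queries}
\label{sec:undec}

This section proves the following theorem.

\begin{theorem}\label{th:undec}
There is a nested query $\Phi$ of depth two for which the following is undecidable: given a turn-based game and an interpretation of the finitely many sets occurring in $\Phi$, does player 1 have a winning strategy? This remains true if either player, or both, may use only pure strategies.
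\end{theorem}

Player 1 will spell a word for a probabilistic automaton, and player 2 will keep track of the automaton's state. He reveals this state only when asked, and asking ends the play. The query forces his answers on different branches to be consistent. So on a play that continues forever, player 1 learns nothing about the state.

\subsection{A fixed automaton}

Write $\acc(w)$ for the probability that a probabilistic finite automaton accepts $w$.

\begin{lemma}[Gap]\label{lem:pfa}
There is a fixed probabilistic automaton $\mathcal A$ with rational probabilities and the following property. From each instance of Post's correspondence problem one can compute a nonempty regular language $\Lambda$ such that $\sup_{w\in\Lambda}\acc(w)=1$ if the instance has a solution, and $\acc(w)\le\frac12$ for all $w\in\Lambda$ otherwise.
\end{lemma}

\begin{proof}
Let the instance consist of pairs $(u_i,v_i)$ of binary words. Let $v_i'$ be the copy of $v_i$ over $\{0',1'\}$. A \emph{candidate} is a nonempty concatenation $x$ of blocks $u_iv_i'$. It is a solution if its unprimed and primed letters spell the same binary word.

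We first describe a finite-state \emph{test} of $x$. It starts with four independent uniform bits $X_1,X_2,Y_1,Y_2$. On an unprimed letter $c$, each $X_j$ is independently overwritten by $c$ with probability $\frac12$. Primed letters act in the same way on $Y_1,Y_2$. If the unprimed letters are $c_1\cdots c_k$, then at the end $\alpha=\mathbb E X_j$ has binary expansion $0.c_k\cdots c_11$. Define $\beta=\mathbb EY_j$ likewise. Both numbers are multiples of $2^{-|x|-1}$, and they are equal exactly if $x$ is a solution. A fifth bit $U$ starts at $1$ with probability $\frac14$, and each letter resets it to $0$ with probability $\frac34$. At the end, the test passes with probability $\frac12+\frac14\bigl(U-(X_1-Y_1)(X_2-Y_2)\bigr)$. Overall it passes with probability
\[
t(x)=\tfrac12+\tfrac14\bigl(4^{-|x|-1}-(\alpha-\beta)^2\bigr),
\]
which exceeds $\frac12$ exactly if $x$ is a solution.

A \emph{group} is a nonempty sequence of bracketed candidates followed by a separator. Let $\Lambda$ be the set of nonempty sequences of groups. The automaton $\mathcal A$ tosses one fair coin and tests each candidate independently. On heads, it accepts if in some group all tests pass. On tails, it accepts if in no group all tests fail. This automaton does not depend on the instance.

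If there is no solution, each group is at least as likely to fail all its tests as to pass them all. Hence $\acc(w)\le\frac12$. If $x$ is a solution and $t=t(x)$, take $2^n$ groups of $n$ copies of $x$. The rejection probability is at most $e^{-(2t)^n}$ on heads and at most $(2-2t)^n$ on tails. Both tend to $0$.
\end{proof}

Let $Q$, $q_0$ and $F$ be the states, initial state and accepting states of $\mathcal A$. Let $N$ be a common denominator of its probabilities. We write its transitions as $\gamma(q,a,r)$, where $r$ is drawn uniformly from $\mathbb Z_N$. Add an absorbing state $\bot$ and a letter $\#$, with $\gamma(q,\#,r)=q_0$ for $q\in F$ and $\gamma(q,\#,r)=\bot$ otherwise. On a word $w_1\#w_2\#\cdots$ the automaton avoids $\bot$ with probability $\prod_j\acc(w_j)$.

\subsection{The reduction}

The game proceeds in rounds. Each state records the \emph{phase} $i\in\mathbb Z_3$, which is the round number modulo $3$, and the \emph{outcome} $m$ of the previous round. In the first round $m$ is a dummy value. A round runs as follows.
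\begin{enumerate}
\item It begins in an \emph{entry state}, where player 1 chooses to \emph{ask} or to \emph{toss}.
\item If she asks, player 2 picks an \emph{answer} $(q,k)\in(Q\cup\{\bot\})\times\mathbb Z_N$, and the play moves to a terminal state $z(i,m,q,k)$. In the first round he must pick $q=q_0$.
\item If she tosses, the play returns to the entry state with probability $\frac12$. Otherwise she picks a letter $a$, chance picks $r\in\mathbb Z_N$ uniformly, and the round is \emph{completed} with outcome $(a,r)$.
\end{enumerate}
The non-terminal states also store the state of a deterministic automaton. It allows exactly the letters that keep her sequence of letters a prefix of a word in $(\Lambda\#)^\omega$. This is the only part of the game that depends on the instance.

Let $R_i$ be the set of non-terminal states of phase $i$, and let $R=R_0\cup R_1\cup R_2$. Let $E$ be the set of entry states. Let $H$ consist of the terminal states and the entry states whose recorded outcome has the letter $\#$. For a terminal state $z$ of phase $i$ put
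\[
\Now(z)=\NZ\square(R_i\cup\{z\}),\qquad \Next(z)=\NZ\square(R_{i-1}\cup R_i\cup\{z\}).
\]
Almost surely no round lasts forever. So at a history ending in $R_i$, the query $\Now(z)$ says that $z$ can be reached in the current round. At a history ending in $R_{i-1}$, the query $\Next(z)$ says that $z$ can be reached in the next round.

Let $\Alive$ be the disjunction of $\Now(z(i,m,q,k))$ over all terminal states with $q\ne\bot$. Let $\Clash$ be the disjunction of
\[
\Now\bigl(z(i,m,q,k)\bigr)\wedge\Next\bigl(z(i+1,(a,r),q',k')\bigr)
\]
over all parameters with $q'\ne\gamma(q,a,r+k)$. Such a conjunction can hold only at a history ending in $R_i$. The query is
\[
\Phi=\NZ\lozenge\,\Clash\ \vee\ \NZ\square\bigl(R\wedge(\overline E\vee\Alive)\wedge\AS\lozenge H\bigr).
\]
It has depth two, and its shape depends only on $\mathcal A$. Theorem~\ref{th:undec} follows from the next two lemmas and the undecidability of Post's problem.

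\begin{lemma}[Solvable instances]
If the instance has a solution, then a pure strategy of player 1 wins $\Phi$.
\end{lemma}

\begin{proof}
Choose $w_j\in\Lambda$ with $\acc(w_j)\ge1-2^{-j}$ for $j\geq1$. Player 1 spells $w_1\#w_2\#\cdots$. In round $n\ge1$ she tosses at the first $n$ visits to the entry state and asks at the next one. So she asks in round $n$ with probability $2^{-n}$, whatever happened before. The query $\AS\lozenge H$ holds at every reachable history.

Fix any $\tau$, and assume that $\Clash$ holds at no reachable history, since otherwise $\Phi$ holds. Let $g$ be a reachable history at which a round begins. Exactly one continuation of $g$ leads to asking in this round. Choose an answer $(q_g,k_g)$ that $\tau$ gives there with positive probability, and let $z_g$ be the resulting terminal state. Then $\Now(z_g)$ holds at every visit to the entry state in this round.

Suppose the round is completed with outcome $(a,r)$ and the next round begins at $g'$. Then $\Now(z_g)\wedge\Next(z_{g'})$ holds at $g$, so
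\[
q_{g'}=\gamma(q_g,a,r+k_g).
\]
Given $g$ and given that the round is completed, $r+k_g$ is uniform. Hence the states $q_g$ evolve as a run of $\mathcal A$ on $w_1\#w_2\#\cdots$, stopped independently in round $n$ with probability $2^{-n}$. With probability
\[
\prod_{n\ge1}(1-2^{-n})\cdot\prod_{j\ge1}\acc(w_j)>0,
\]
all rounds are completed and no $q_g$ equals $\bot$. These plays witness the second disjunct of $\Phi$.
\end{proof}

\begin{lemma}[Unsolvable instances]
If the instance has no solution, then every strategy $\sigma$ of player 1 is spoiled by a pure strategy.
\end{lemma}

\begin{proof}
For $k=(k_1,k_2,\dots)\in\mathbb Z_N^\omega$, let $\tau_k$ answer $(q_n,k_n)$ in round $n$. Here $q_1=q_0$ and $q_{n+1}=\gamma(q_n,a_n,r_n+k_n)$, where $(a_n,r_n)$ is the outcome of round $n$. Under $\tau_k$, the query $\Clash$ holds at no reachable history.

Let $I$ be the set of plays that complete infinitely many rounds and contain infinitely many letters $\#$. Player 2 makes no choice on these plays. So the restriction $\lambda$ of the measure to $I$ does not depend on $k$. Let $I_k\subseteq I$ consist of the plays on which no $q_n$ equals $\bot$.

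Fix a play in $I$ and draw the $k_n$ independently and uniformly. The letters of the play spell a word $w_1\#w_2\#\cdots$ with all $w_j\in\Lambda$, and the numbers $r_n+k_n$ are independent and uniform. So the play lies in $I_k$ with probability $\prod_j\acc(w_j)=0$. By Fubini's theorem, $\lambda(I_k)=0$ for some $k$. Fix this $k$.

Consider the plays of $\sigma,\tau_k$ that satisfy $\square(R\wedge(\overline E\vee\Alive)\wedge\AS\lozenge H)$. They stay in $R$, so almost all of them complete infinitely many rounds. For each history satisfying $\AS\lozenge H$, the plays through it that avoid $H$ from then on form a null set. There are countably many histories, so almost all of the plays under consideration lie in $I$. Finally, $\Alive$ at the start of round $n$ forces $q_n\ne\bot$. Up to a null set these plays therefore lie in $I_k$, and both disjuncts of $\Phi$ fail.
\end{proof}

\section{Finite-Memory Strategies}
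\label{sec:finite}

We now restrict player 1, and only player 1, to finite memory.

\begin{theorem}\label{th:finite}
Given a game and a regular query $\phi$, one can decide in doubly exponential time whether some finite-memory strategy wins $\phi$. If so, one can compute a winning strategy that has doubly exponential memory and randomizes uniformly. The problem is 2EXPTIME-complete for nested queries and for qualitative PCTL, and it is in 3EXPTIME for qualitative PCTL$^*$.
\end{theorem}

The lower bound is proved in Section~\ref{sec:hard}. Restricting player 2 as well would change the problem. Suppose he can either stay in a state $s$ or leave it for good. He can satisfy $\NZ\square(\{s\}\wedge\NZ\lozenge\overline{\{s\}})$ by leaving with small, positive, summable probabilities, but he cannot satisfy it with finite memory.

\subsection{Spoiling strategies}

In this subsection $\sigma$ is an \emph{arbitrary} strategy of player 1. Let $\psi=\neg\phi$. We push negations inwards, so that they occur only in the form $\neg\NZ(p)$. Let $\Cl$ be the least set of queries such that:
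\begin{itemize}
\item it contains $\psi$ and both arguments of each of its conjunctions and disjunctions;
\item with $\NZ(p)$, it contains $\theta$ and $\NZ(q)$ for all guards $\theta$ and states $q$ of the automaton of $p$;
\item with $\neg\NZ(p)$, it contains $\neg\theta$ and $\neg\NZ(q)$ for all these guards and states.
\end{itemize}
Its size is linear in that of $\phi$. For $b\in A_2$, let $\Post(h,b)$ be the set of states $s$ with $\delta(\last(h),a,b)(s)>0$ for some $a\in\supp\,\sigma(h)$. For $B\subseteq A_2$, let $\Post(h,B)=\bigcup_{b\in B}\Post(h,b)$.

\begin{definition}[Moves and plans]
A \emph{position} is a pair $(h,\Gamma)$ with $\Gamma\subseteq\Cl$. It \emph{claims} the queries in $\Gamma$. It is \emph{initial} if $h=s_0$ and $\psi\in\Gamma$. A \emph{move} at $(h,\Gamma)$ is a triple $\kappa=(B,f,t)$. Here $\emptyset\ne B\subseteq A_2$, $f:\Post(h,B)\to2^{\Cl}$, and $t$ selects a transition $t(p)$ leaving $p$ for each $\NZ(p)\in\Gamma$. We require:
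\begin{enumerate}
\item[(M1)] If $T\in\Gamma$ then $\last(h)\in T$. Moreover $\Gamma$ contains both arguments of each of its conjunctions and an argument of each of its disjunctions.
\item[(M2)] If $\NZ(p)\in\Gamma$ and $t(p)=(p,\theta,p')$, then $\theta\in\Gamma$ and $\NZ(p')\in f(s)$ for some $s$.
\item[(M3)] If $\neg\NZ(p)\in\Gamma$ and $(p,\theta,p')$ is a transition with $\neg\theta\notin\Gamma$, then $\neg\NZ(p')\in f(s)$ for all $s$.
\end{enumerate}
The \emph{successors} of the move are the positions $(hs,f(s))$. A \emph{plan} from a position chooses a move there, together with a distribution with support exactly $B$, and continues in the same way at all successors. It is a \emph{$W$-plan} if all its positions belong to the set $W$.
\end{definition}

A plan is a tree in which each history occurs at most once. It is thus a strategy of player 2 annotated with claims, and together with $\sigma$ it defines a measure $\Prob$ on its branches. We identify a branch with its \emph{trace} $(\Gamma_j,\kappa_j,s_{j+1})_{j\ge0}$, where $\kappa_j=(B_j,f_j,t_j)$ and $s_{j+1}$ is the next state. Traces are words over a finite alphabet.

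A \emph{thread} of a trace is a sequence $(p_j)_{j\ge n}$ of automaton states, for some $n$, of one of two kinds.
\begin{itemize}
\item In a \emph{positive} thread, for all $j\ge n$, $\NZ(p_j)\in\Gamma_j$ and $t_j(p_j)$ leads to $p_{j+1}$. The thread \emph{forks} at $j$ if $\NZ(p_{j+1})\in f_j(s)$ for at least two states $s$.
\item In a \emph{negative} thread, for all $j\ge n$, $\neg\NZ(p_j)\in\Gamma_j$ and there is a transition $(p_j,\theta,p_{j+1})$ with $\neg\theta\notin\Gamma_j$.
\end{itemize}
A thread is \emph{accepting} if it visits accepting states infinitely often. Let $\Omega$ be the set of traces in which no negative thread is accepting and every positive thread is accepting or forks infinitely often. Membership in $\Omega$ does not depend on any finite prefix. Let $K_p$ be the set of traces that admit an accepting run from $p$ whose $j$-th guard belongs to $\Gamma_j$ for all $j$.

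\begin{definition}[Closed sets]
The \emph{goals} of a position $(h,\Gamma)$ are $\Omega$ and the sets $\Omega\cap K_p$ with $\NZ(p)\in\Gamma$. A set $W$ of positions is \emph{closed} if, for each $w\in W$ and each goal $X$ of $w$, some $W$-plan from $w$ has $\Prob(\Omega)=1$ and $\Prob(X)>0$.
\end{definition}

Different goals may use different plans. The next lemma merges them into one strategy.

\begin{lemma}[One obligation at a time]\label{lem:graft}
The strategy $\sigma$ can be spoiled if and only if some closed set contains an initial position.
\end{lemma}

\begin{proof}
\emph{Only if.} Let $\sigma,\tau\models\psi$. We construct the \emph{true plan} of $\tau$. At each reachable history $h$ it claims the queries of $\Cl$ that hold at $h$, and it uses the distribution $\tau(h)$. This determines $B$ and $f$, and (M1) and (M3) hold. It remains to choose $t$.

Call a play \emph{exceptional} if its part from some history $g$ belongs to $L(q)$ although $\NZ(q)$ is false at $g$. Exceptional plays form a countable union of null sets.

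Consider the graph of pairs $(g,q)$ with $g$ reachable and $\NZ(q)$ claimed at $g$. It has an edge from $(g,q)$ to $(gs,q')$ for each transition $(q,\theta,q')$ with $\theta$ true at $g$. For each vertex $(g,q)$, the set $L(q)$ contains a non-exceptional play from $g$ along reachable histories. Its accepting run is a path in the graph. So from every vertex a nonempty path leads to a vertex with an accepting state. Take a shortest such path, and let $t(q)$ at $g$ be the transition of its first edge. Then (M2) holds.

When a positive thread does not fork, it follows the chosen edge, so it enters an accepting state or gets closer to one. Consequently:
\begin{equation}\label{eq:sure}
\begin{gathered}
\text{on every branch of the true plan, each positive thread}\\
\text{is accepting or forks infinitely often.}
\end{gathered}
\end{equation}
The guards along a negative thread are true, so a branch with an accepting negative thread is exceptional. Hence $\Prob(\Omega)=1$ from every position of the true plan. If $\NZ(p)$ is claimed at a position, then $K_p$ coincides with $L(p)$ from there and has positive probability. So the positions of the true plan form a closed set.

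\emph{If.} Let $W$ be closed and contain an initial position. Call a $W$-plan from this position \emph{good} if $\Prob(\Omega)=1$. Let $X_{h,p}$ be the event that a branch passes through $h$ and that its trace from there lies in $K_p$.

\smallskip
\emph{Claim.} Let $\Pi$ be a good plan that claims $\NZ(p)$ at $h$, and let $\varepsilon>0$ and $\ell\in\mathbb N$. There is a good plan $\Pi'$ in which $X_{h,p}$ has positive probability, which agrees with $\Pi$ on histories of length at most $\ell$, and which changes the probability of every event by at most $\varepsilon$.

\smallskip
Build a subtree $U$ of $\Pi$ as follows. Its root is $h$, with state $p$. If $g\in U$ has state $q$ and $t(q)$ at $g$ leads to $q'$, then all children of $g$ that claim $\NZ(q')$ belong to $U$, with state $q'$. By (M2), $U$ has no leaves, and all guards along its paths are claimed.

Suppose some branch of $U$ has probability zero. Choose on it a node $g$ of length greater than $\ell$ and probability at most $\varepsilon$, and let $q$ be its state. Replace the plan from $g$ by a $W$-plan from the same position with $\Prob(\Omega)=1$ and $\Prob(K_q)>0$. The result has the required properties.

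Otherwise every branch of $U$ has positive probability, so $U$ has countably many branches. Then below some node $U$ consists of a single branch, since otherwise it would embed the full binary tree. This branch has positive probability, so it lies in $\Omega$. The positive thread along it forks finitely often, so it is accepting. Thus the branch lies in $X_{h,p}$, and $\Pi'=\Pi$ works. This proves the claim.

\smallskip
Start with a good plan $\Pi_0$, and enumerate all pairs $(h_n,p_n)$, $n\ge1$, of a history and an automaton state. Stage $n$ is \emph{active} if $\Pi_{n-1}$ contains $h_n$ and claims $\NZ(p_n)$ there. If it is not active, let $\Pi_n=\Pi_{n-1}$. If it is active, obtain $\Pi_n$ from the claim with
\[
\ell=\max(n,|h_1|,\dots,|h_n|),\qquad
\varepsilon=2^{-n}\min\bigl(\{1\}\cup\{x_j: j<n\text{ active}\}\bigr),
\]
and let $x_n>0$ be the probability of $X_{h_n,p_n}$ in $\Pi_n$.

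The plans stabilize at every depth, so they have a limit plan $\Pi$. Their measures form a Cauchy sequence in total variation. The limit of this sequence agrees with the measure of $\Pi$ on cylinders, so the two are equal. Hence $\Prob(\Omega)=1$ in $\Pi$. If $\Pi$ claims $\NZ(p_n)$ at $h_n$, then so does $\Pi_{n-1}$, by the choice of $\ell$. So stage $n$ was active, and in $\Pi$
\[
\Prob(X_{h_n,p_n})\ge x_n-\sum_{j>n}2^{-j}x_n>0.
\]

Let $\tau$ be the strategy of $\Pi$. We show by induction on the structure of queries that every claim in $\Pi$ is true. Sets and Boolean operations are handled by (M1). Suppose $\NZ(p)$ is claimed at $h$. Claimed guards are true by induction, so $\Prob(X_{h,p})>0$ gives $\Prob_h(L(p))>0$. Suppose $\neg\NZ(p)$ is claimed at $h$. Take a branch from $h$ in $L(p)$ and an accepting run on it with true guards. By induction, the negations of these guards are not claimed. By (M3) the run is a negative thread, so the branch is outside $\Omega$. Hence $\Prob_h(L(p))=0$. In particular $\sigma,\tau\models\psi$.
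\end{proof}

\subsection{Membership}

We next express the largest closed set as a fixpoint. The sets $K_p$ have B\"uchi automata with $O(|\Cl|)$ states. So does the complement of $\Omega$: guess an accepting negative thread, or a positive thread that eventually neither forks nor visits accepting states. By Proposition~\ref{prop:tools}(1), each goal $X$ has a deterministic parity automaton of exponential size with polynomially many priorities. Let $D$ be the disjoint union of these automata, and let $d_X$ be the initial state for $X$.

Let $V$ be the set of triples $(h,\Gamma,d)$ of a position and a state of $D$. Let $V_{=c}$ and $V_{>c}$ consist of the triples in which $d$ has priority equal to $c$ and greater than $c$. Let $W$ be a set of positions and $Y,Z\subseteq V$. A triple $(h,\Gamma,d)$ belongs to $\Pre_W(Y,Z)$ if there are a move $\kappa=(B,f,t)$ at $(h,\Gamma)$ with all successors in $W$ and an action $b\in B$ such that the triples
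\[
\bigl(hs,\ f(s),\ D(d,(\Gamma,\kappa,s))\bigr),\qquad s\in\Post(h,b),
\]
all belong to $Y$ and at least one belongs to $Z$. Define
\begin{align*}
C_c(W)&=\nu Y.\,\mu Z.\ \bigl(V_{=c}\cap\Pre_W(Y,Y)\bigr)\cup\bigl(V_{>c}\cap\Pre_W(Y,Z)\bigr),\\
\Pos(W)&=\mu Z.\ \Pre_W(V,Z)\cup\bigcup_{c\text{ even}}C_c(W),\\
W_\sigma&=\nu W.\ \{(h,\Gamma):(h,\Gamma,d_X)\in\Pos(W)\text{ for all goals $X$ of }(h,\Gamma)\}.
\end{align*}

If $\sigma$ has finite memory, call two histories \emph{equivalent} if they have the same last state and the same memory state. Extend this to positions and triples by requiring the other components to be equal. There are finitely many classes. A set is \emph{saturated} if it is a union of classes. A plan can be transported from a position to any equivalent one without changing its measure on traces.

\begin{lemma}[Fixpoint]\label{lem:fix}
If $\sigma$ has finite memory, then $W_\sigma$ is the largest closed set.
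\end{lemma}

\begin{proof}
The union of all closed sets is closed, and by transport it is saturated. The set $W_\sigma$ is saturated because all iterates in its definition are.

For saturated $W$, let $M_W$ be the finite MDP whose states are the classes of triples. Its actions are the pairs $(\kappa,b)$ allowed in the definition of $\Pre_W$. Its transition probabilities are those given by $\sigma$ and $b$. A state without actions is losing.

We claim that $\Pos(W)$ is the set of states of $M_W$ from which the parity condition can be satisfied with positive probability. Let $c$ be even. From $C_c(W)$, a pure memoryless strategy stays in $C_c(W)$, sees no priority below $c$, and almost surely sees $c$ infinitely often: it plays actions that can decrease the rank in the inner fixpoint. Conversely, every end component with least priority $c$ lies in $C_c(W)$. The set $\Pos(W)$ consists of the states with a path to some $C_c(W)$, so the claim follows from Proposition~\ref{prop:tools}(4). The argument also shows that pure strategies suffice.

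Let $W$ be the largest closed set. A $W$-plan gives a strategy in $M_W$ with the same measure on traces: draw $b$ from the plan's distribution and play $(\kappa,b)$. So $(w,d_X)\in\Pos(W)$ for every $w\in W$ and every goal $X$ of $w$. Hence $W\subseteq W_\sigma$.

Conversely, let $W=W_\sigma$. Every position in $W$ has a move with all successors in $W$. By finiteness there is $\eta>0$ such that, for each $w\in W$ and each goal $X$ of $w$, a pure strategy in $M_W$ achieves $X$ from $w$ with probability at least $2\eta$. Extend this strategy to all paths over $W$ and turn it into a $W$-plan. At step $j\ge0$, if the strategy prescribes $(\kappa,b)$, use the move $\kappa$. Play $b$ with probability $1-2^{-j-2}$, and otherwise play a uniform action of $B$. With probability at least $\frac12$ the second option is never taken. So this plan has $\Prob(X)\ge\eta$.

It remains to obtain $\Prob(\Omega)=1$. Follow the plan for $X$ until the conditional probability of $X$ falls below $\eta/2$. If this happens, abandon it and start the plan for the goal $\Omega$ from the current position. Abandon and restart in the same way as often as needed. Each attempt succeeds with probability at least $\eta$, and abandoned branches contribute at most $\eta/2$ to this. So each attempt lasts forever with probability at least $\eta/2$, and almost surely there is a last attempt. By L\'evy's law, an attempt that lasts forever almost surely meets its goal. Every goal is contained in $\Omega$, which ignores prefixes. So the combined plan has $\Prob(\Omega)=1$ and $\Prob(X)\ge\eta/2$. Thus $W_\sigma$ is closed.
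\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:finite}]
The \emph{support tree} of $\sigma$ is the $|S|$-ary tree of all histories, with $h$ labelled by $(\last(h),\supp\,\sigma(h))$. The sets $\Post(h,b)$ and the moves at $(h,\Gamma)$ depend only on $\Gamma$ and the label of $h$. So the definition of $W_\sigma$ is a system of fixpoint equations over the support tree, in which each variable has one component for each $\Gamma$ or each pair $(\Gamma,d)$. There are exponentially many components and exponentially many moves, so the system has exponential size.

By Proposition~\ref{prop:tools}(3), we obtain an alternating parity tree automaton of exponential size that accepts exactly the support trees for which $W_\sigma$ contains no initial position. By Lemmas~\ref{lem:graft} and~\ref{lem:fix}, a finite-memory strategy wins $\phi$ if and only if its support tree is accepted.

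If the automaton is empty, no finite-memory strategy wins. Otherwise it accepts a regular tree of doubly exponential size. Playing uniformly on the supports given by this tree is a finite-memory strategy, and it wins. The test and the construction take doubly exponential time. The translation of PCTL$^*$ adds one exponential.
\end{proof}

\subsection{Several players}

Consider concurrent games with any number of players. A \emph{strategic statement} is a first-order sentence whose variables range over finite-memory strategies of specified players. An atom assigns variables to all players, or to all but one. It asserts that a given regular query holds, in the second case against every strategy of the remaining player.

\begin{corollary}[Strategic statements]\label{cor:multi}
Whether a game satisfies a strategic statement is decidable.
\end{corollary}

\begin{proof}
In each atom, merge the players with assigned variables into player 1. The remaining player, or a dummy, is player 2. The merged strategy has finite memory, and its supports are the products of the individual supports. Fixpoints are definable in MSO. So by Lemmas~\ref{lem:graft} and~\ref{lem:fix}, each atom is equivalent to an MSO formula about the support trees of its variables.

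The support trees of finite-memory strategies are exactly the regular ones. Every regular tree is MSO-definable. By Proposition~\ref{prop:tools}(2), an MSO formula with regular parameters that has a witness therefore has a regular witness. By induction on the statement, its truth is unchanged if the quantifiers range over all support trees. The result is an MSO sentence, which is decidable.
\end{proof}

For example, let each player $i$ have a qualitative PCTL$^*$ goal $\phi_i$. A profile is a Nash equilibrium if, for each $i$, either $\phi_i$ holds or $\neg\phi_i$ holds against every deviation of player $i$. This is a Boolean combination of atoms. So one can decide whether some, or every, finite-memory equilibrium satisfies a given query. One can also decide whether a leader has a finite-memory strategy under which all finite-memory equilibria of the other players satisfy it.

\section{Decidable Queries}
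\label{sec:dec}

We return to arbitrary strategies for both players.

\begin{theorem}\label{th:dec}
Let $\phi$ be a nested query in which $\NZ\square$ does not occur. If player 1 wins $\phi$, then she wins with finite memory. Deciding whether she wins is 2EXPTIME-complete. The lower bound holds for turn-based games and queries of depth two that use only $\AS\lozenge$ and $\NZ\lozenge$.
\end{theorem}

\subsection{Membership}

The query $\psi=\neg\phi$ uses only $\NZ\lozenge$, $\NZ\square$ and $\AS\square$. So the only negated atoms in $\Cl$ concern automata for $\lozenge$. We show that in this case closedness can be replaced by a condition that does not mention probabilities.

\begin{definition}[Surely closed sets]
A set $W$ is \emph{surely closed} if, for each $w\in W$ and each goal $X$ of $w$, there is a $W$-plan from $w$ with two properties.
\begin{enumerate}
\item All its branches lie in $\Omega$.
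\item One can choose a node $g$, and a \emph{main action} $b_h\in B$ at each node $h$, such that every \emph{main branch} lies in $X$. A branch is main if it passes through $g$ and, at $g$ and every later node $h$, moves to a state in $\Post(h,b_h)$.
\end{enumerate}
\end{definition}

For every $\sigma$, a surely closed set is closed. Indeed, keep the supports of the plan and play the main action at depth $j$ with probability at least $1-2^{-j-2}$. Then the main branches have positive probability.

\begin{lemma}[Sure witnesses]\label{lem:sure}
Let $\phi$ be as in Theorem~\ref{th:dec}. If a finite-memory strategy $\sigma$ can be spoiled, then some surely closed set contains an initial position.
\end{lemma}

\begin{proof}
Take the true plan of a spoiling strategy, and let $W$ be the set of positions equivalent to one of its positions. The query $\neg\NZ(\top)$ is false everywhere, so it is claimed nowhere in $W$. Hence no negative thread of any $W$-plan is accepting. With \eqref{eq:sure}, \emph{all} branches of the true plan lie in $\Omega$. By transport, every position in $W$ has a $W$-plan with all branches in $\Omega$. Call it the \emph{default plan} of that position.

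By transport, it suffices to treat the goals of a position $w$ of the true plan. For the goals $\Omega$ and $\Omega\cap K_\top$, the true plan from $w$ works with any $g$. For the goal of a claim $\NZ\lozenge\theta$, it works with $g$ a node at which $\theta$ holds.

Consider the goal $X$ of a claim $\NZ\square\theta$. The true plan is a strategy in the finite MDP whose states are the classes of positions in $W$ and whose actions are the pairs $(\kappa,b)$. Plays that satisfy $\square\theta$ have positive probability from $w$. By Proposition~\ref{prop:tools}(4), one of them, say $\pi$, uses only pairs of an end component $C$ from some node $g$ on, and uses each of them infinitely often. All classes in $C$ claim $\theta$. Call a pair of $C$ \emph{branching} if its action $b$ has at least two possible next states.

If $C$ has no branching pair, keep the true plan and let the actions of $\pi$ be the main actions. The only main branch is $\pi$, and it lies in $X$.

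Otherwise fix a branching pair $e$ of $C$, and replace the plan from $g$ as follows. In the class of $e$, use the move and the main action of $e$. In any other class of $C$, use a pair of $C$ that has a successor closer to the class of $e$. As soon as the next state is not a possible result of the main action, switch to the default plan. This gives a $W$-plan. A branch that is not main ends in a branch of the true plan or of a default plan, so it lies in $\Omega$.

A main branch stays in $C$, so it claims $\theta$ throughout. It uses branching pairs infinitely often, because each non-branching pair brings it closer to $e$. It remains to check its positive threads. A non-accepting one stays forever in the state $q$ of some query $\NZ\lozenge\theta'$. In the true plan, this query is claimed at a node whenever it is claimed at one of its children. Since $C$ is strongly connected, it is therefore claimed in all classes of $C$. So the thread forks at every branching pair. Hence every main branch lies in $\Omega$, and thus in $X$.
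\end{proof}

\begin{proof}[Proof of the memory and upper bounds in Theorem~\ref{th:dec}]
Let $\sigma$ win $\phi$. By Lemma~\ref{lem:graft}, no closed set contains an initial position. Hence no surely closed set does.

The latter is an MSO property of the support tree of $\sigma$. Indeed, a set of positions is a finite tuple of sets of nodes. A plan without its distributions is a labelling by a finite alphabet, and so is a choice of main actions. The goals are $\omega$-regular.

By Proposition~\ref{prop:tools}(2), some regular support tree has the same property. Let $\sigma'$ be the finite-memory strategy that plays uniformly on its supports. By Lemma~\ref{lem:sure}, $\sigma'$ cannot be spoiled. The upper bound now follows from Theorem~\ref{th:finite}.
\end{proof}

\subsection{Hardness}
\label{sec:hard}

We reduce from the following \emph{run game}. In each round player 1 picks a symbol $a$ and then player 2 picks a bit $b$, forming the letter $m=(a,b)$. We are given a nondeterministic automaton with states $\{0,1\}^n$ and initial state $0^n$. Its transitions on $m$ are described by a Boolean formula $\rho_m(x,x')$ in negation normal form. Player 2 wins if the automaton has an infinite run on the resulting word.

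\begin{lemma}[Run games]
Deciding whether player 1 wins a run game is 2EXPTIME-hard.
\end{lemma}

\begin{proof}
Alternating exponential space equals 2EXPTIME~\cite{CKS}. Take such a machine in which each step depends on an existential bit followed by a universal bit, and rejecting configurations repeat forever. Player 1 writes successive configurations, separated by markers that carry the existential bits. The bit of player 2 in a marker round is the universal bit.

The automaton may idle, or it may guess an error and verify it with a binary counter. An error is a wrong initial configuration, a misplaced marker, or a cell that does not follow from the three cells above it and the two bits. The first error can be verified at the moment it is written. After that the automaton can run forever. All other runs die when the accepting state of the machine is written. These transitions are described by formulas of polynomial size. Player 1 wins exactly if she can force the accepting state to be written without an error, that is, if the machine accepts.
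\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{th:finite} and~\ref{th:dec}]
Given a run game, we build a turn-based game whose states record the phase $i\in\mathbb Z_3$ and the previous letter $m$, initially a dummy value. A round starts in a chance state $e(i,m)$. From there the play moves uniformly to one of $n+1$ \emph{questions} $j\in\{0,\dots,n\}$ or to a state of player 1. At question $j$, player 2 picks a bit $v$ and the play moves to a terminal state $z(i,m,j,v)$. At her state, player 1 picks $a$, then player 2 picks $b$, and the next round starts. Bit $0$ says whether the round is \emph{on}, and the other bits describe a state of the automaton. In the first round the answers are forced to be ``on'' and $0^n$.

Define $\Now$ and $\Next$ as in Section~\ref{sec:undec}. Let $J$ be the set of question states and $Z_v$ the set of terminal states with answer $v$. Obtain $\rho^{i,m}_{m'}$ from $\rho_{m'}$ by replacing each literal $x_j=v$ with $\Now(z(i,m,j,v))$ and each literal $x'_j=v$ with $\Next(z(i+1,m',j,v))$. Let $\psi$ be the conjunction of
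\[
\AS\square\bigl(\overline J\vee\AS\square\overline{Z_0}\vee\AS\square\overline{Z_1}\bigr)
\]
and, for all $i$ and $m$,
\[
\AS\square\Bigl(\overline{\{e(i,m)\}}\ \vee\ \Now(z(i,m,0,0))\ \vee\ \bigvee_{m'}\bigl(\Next(z(i+1,m',0,1))\wedge\rho^{i,m}_{m'}\bigr)\Bigr).
\]
The first conjunct says that answers are not randomized. The others then say that every reachable round that is on has a reachable next round that is on, and that their answers form a transition of the automaton. The query $\phi=\neg\psi$ has polynomial size and depth two, and it uses only $\NZ\lozenge$ and $\AS\lozenge$.

Suppose player 1 wins the run game, and let $\sigma$ follow her winning strategy. If $\sigma,\tau\models\psi$, then starting from the first round we can extract a word consistent with her strategy and an infinite run on it. This is impossible, so $\sigma$ wins $\phi$.

Otherwise player 2 wins the run game, since it is a closed game and hence determined. Let $\sigma$ be any strategy. Player 2 picks his bits $b$ by his winning strategy. He fixes one infinite word all of whose prefixes then have positive probability, and an infinite run on it. Along this word he answers ``on'' together with the states of the run. Everywhere else he answers $0$. This satisfies $\psi$.

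So player 1 wins $\phi$ exactly if she wins the run game. By the first part of Theorem~\ref{th:dec}, the answer is the same for finite-memory strategies.
\end{proof}

Two questions are not addressed here. We give no matching lower bound for qualitative PCTL$^*$. Also, Theorem~\ref{th:undec} uses depth two, so for the depth-one queries of~\cite{GLM} that contain $\NZ\square$, our results decide only the finite-memory problem.

\begin{thebibliography}{99}
\small
\bibitem{dA} L.~de Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.
\bibitem{SGL} C.~Baier, T.~Br\'azdil, M.~Gr\"o{\ss}er, A.~Ku\v{c}era. Stochastic game logic. \emph{Acta Informatica} 49, 2012.
\bibitem{Berthon} R.~Berthon, N.~Fijalkow, E.~Filiot, S.~Guha, B.~Maubert, A.~Murano, L.~Pinault, S.~Pinchinat, S.~Rubin, O.~Serre. Alternating tree automata with qualitative semantics. \emph{ACM Trans. Comput. Log.} 22, 2021. arXiv:2002.03664.
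\bibitem{Bertoni} A.~Bertoni. The solution of problems relative to probabilistic automata in the frame of the formal languages theory. \emph{GI Jahrestagung}, 1974.
\bibitem{BGK} M.~Boja\'nczyk, H.~Gimbert, E.~Kelmendi. Emptiness of zero automata is decidable. \emph{ICALP}, 2017. arXiv:1702.06858.
\bibitem{BKS} M.~Boja\'nczyk, E.~Kelmendi, M.~Skrzypczak. MSO+$\nabla$ is undecidable. \emph{LICS}, 2019.
\bibitem{BBFK} T.~Br\'azdil, V.~Bro\v{z}ek, V.~Forejt, A.~Ku\v{c}era. Stochastic games with branching-time winning objectives. \emph{LICS}, 349--358, 2006.
\bibitem{BFK} T.~Br\'azdil, V.~Forejt, A.~Ku\v{c}era. Controller synthesis and verification for Markov decision processes with qualitative branching time objectives. \emph{ICALP}, 2008.
\bibitem{CKS} A.~Chandra, D.~Kozen, L.~Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
\bibitem{EJ} E.~A.~Emerson, C.~Jutla. Tree automata, mu-calculus and determinacy. \emph{FOCS}, 1991.
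\bibitem{FG} P.~Fournier, H.~Gimbert. Alternating nonzero automata. \emph{CONCUR}, 2018. arXiv:1802.04067.
\bibitem{GO} H.~Gimbert, Y.~Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. \emph{ICALP}, 2010.
\bibitem{GLM} M.~Graf, A.~Lin, R.~Majumdar. Solving qualitative multi-objective stochastic games. arXiv:2602.12927, 2026.
\bibitem{GHLNW} J.~Gutierrez, L.~Hammond, A.~W.~Lin, M.~Najib, M.~Wooldridge. Rational verification for probabilistic systems. \emph{KR}, 2021.
\bibitem{KMTV} O.~Kupferman, P.~Madhusudan, P.~S.~Thiagarajan, M.~Y.~Vardi. Open systems in reactive environments: control and synthesis. \emph{CONCUR}, 2000.
\bibitem{Piterman} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Log. Methods Comput. Sci.} 3, 2007.
\bibitem{Rabin} M.~O.~Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. AMS} 141, 1969.
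\bibitem{SFZ} L.~Song, Y.~Feng, L.~Zhang. Planning for stochastic games with co-safe objectives. \emph{IJCAI}, 2015.
\bibitem{Thomas} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, vol.~3, Springer, 1997.
\bibitem{Vardi} M.~Y.~Vardi. Reasoning about the past with two-way automata. \emph{ICALP}, 1998.
\bibitem{VW} M.~Y.~Vardi, P.~Wolper. Reasoning about infinite computations. \emph{Inf. Comput.} 115, 1994.
\end{thebibliography}

\end{document}
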